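\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\NK}{\mathcal{N}_K(\Omega)}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Learning Physical Parameters from Partially Valid Computer Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $L_2$ calibration of Tuo and Wu and the projected kernel calibration of Tuo estimate the best-fitting parameter of a computer model. Model discrepancy generally separates this value from the physical one. We show that the physical parameter of a nondegenerate simulator can be learned if the simulator is accurate on a part of the input domain, even though that part is unknown and the discrepancy elsewhere is nonparametric. Suppose first that the part is an arbitrary measurable set covering a majority of the domain, and that the true process is an $s$-H\"older function of $d$ variables. Then the minimax rate is $n^{-s/(2s+d)}(\log n)^{-(s+d)/(2s+d)}$ plus the size of the discrepancy on that set, and one estimator attains it adaptively. Suppose next that the simulator is exact on a regular region, however small, and that no other parameter value is exact on a set as large. Then masking the kernel of the Kennedy--O'Hagan model gives a posterior that is asymptotically normal around an efficient estimator of the physical parameter. Its variance is that of an experimenter who is told the region. We also find the optimal diameter of confidence sets with uniform coverage.
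\end{abstract}

\section{Introduction}

Many inputs of a computer simulator are physical quantities, such as an elastic modulus or a reaction rate. Scientists calibrate the simulator against physical observations in order to learn these quantities, and then carry the values to other models and other operating conditions. The difficulty is that the simulator is imperfect even when it is run at the correct values.

Kennedy and O'Hagan \cite{KO} (KO for short) account for this imperfection by adding a discrepancy function with a Gaussian process prior. Any change of the parameter can be offset by a change of the discrepancy, so the parameter is not identifiable. Tuo and Wu \cite{TW15,TW16} remove the ambiguity by defining the target as the minimizer of an $L_2$ distance. Plumlee \cite{Plumlee} and Tuo \cite{Tuo} build this definition into the kernel of the discrepancy. Tuo proves that the resulting projected kernel calibration is semi-parametric efficient and has a Bayesian version. These results concern the best-fitting parameter, which is in general not the physical one. Learning the latter requires some knowledge about the discrepancy \cite{BO}, and it is a basic question of the subject how little knowledge is enough.

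We study this question under a familiar premise: a physical law has a \emph{region of validity}. Hooke's law, for instance, holds up to a proportional limit that the experimenter may not know. We assume that the simulator is accurate on some subset of the input domain. The location and the shape of the subset are unknown, and outside it the discrepancy is an unknown smooth function. There are three main results.

\begin{enumerate}
\item When the region is an arbitrary set covering a majority of the domain, we find the minimax rate for the physical parameter, including its logarithmic factor (Theorems \ref{th_upper} and \ref{th_lower}). The simulator need not be exact on the region. Its error there enters the rate additively, and its error elsewhere causes no lasting bias.
\item When the simulator is exact on a regular region, which may be small, we modify the kernel of the KO model and prove a Bernstein--von Mises theorem at the physical parameter (Theorem \ref{th_bvm}). Not knowing the region costs no asymptotic efficiency.
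\item We find the smallest diameter that confidence sets with uniform coverage can have at such regular truths (Theorem \ref{th_conf}).
\end{enumerate}

Section \ref{sec_background} states the problem and reviews earlier work. Section \ref{sec_regions} introduces regions of validity and treats identifiability. The methods and their properties are given in Section \ref{sec_main}, followed by a discussion in Section \ref{sec_discussion}. The proofs are collected in Section \ref{sec_proofs}.

\section{Background}\label{sec_background}

Let $\Omega=[0,1]^d$. The physical observations $(x_i,y_i)$, $i=1,\dots,n$, are independent and identically distributed, with $x_i$ uniform on $\Omega$ and
\begin{equation}\label{model}
y_i=\zeta(x_i)+e_i,\qquad E[e_i\mid x_i]=0 .
\end{equation}
The unknown function $\zeta$ is the true process. By \emph{Gaussian errors} we mean that $e_i\sim N(0,\sigma^2)$ independently of $x_i$, with $\sigma>0$ known.

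We write $|A|$ for the Lebesgue measure of a set, $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_{C^s}$ for the H\"older norm of order $s>0$ on $\Omega$, and $L=\log n$. The letters $c$ and $C$ denote positive constants that do not depend on $n$ and may change from line to line.

\subsection{Purpose of Calibration}

The simulator $y^s(x,\theta)$ is a known continuous function on $\Omega\times\Theta$, where $\Theta\subset\mathbb{R}^q$ is compact and convex with nonempty interior. Put $f_\theta=y^s(\cdot,\theta)$. Throughout we assume that the gradient $\dot f_\theta(x)=\partial y^s(x,\theta)/\partial\theta$ is continuous on $\Omega\times\Theta$ and Lipschitz in $\theta$, uniformly in $x$. Let $\theta_0$ be the physical parameter, and write
\[
r_\theta=\zeta-f_\theta,\qquad \delta=r_{\theta_0}.
\]
Our purpose is inference on $\theta_0$ when the discrepancy $\delta$ is unknown.

\subsection{Review on Existing Methods}

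The target of \cite{TW15,Plumlee,Tuo} is $\theta^*=\operatorname{argmin}_\theta\|r_\theta\|_{L_2(\Omega)}$. Xie and Xu \cite{XX} prove a Bernstein--von Mises theorem for the same target. An interior $\theta^*$ can equal $\theta_0$ only if $\int\delta\dot f_{\theta_0}=0$. Consider a linear law that fails beyond an unknown limit $x_*\in(0,1)$:
\begin{equation}\label{hooke}
f_\theta(x)=\theta x,\qquad \zeta(x)=\theta_0x-(x-x_*)_+^2,\qquad x\in[0,1].
\end{equation}
Here the unconstrained $L_2$ fit is $\theta_0-3\int_0^1x(x-x_*)_+^2\,dx$. A consistent estimator of $\theta^*$ is therefore inconsistent for an interior $\theta_0$, although $\zeta$ clearly determines $\theta_0$.

Methods aimed at $\theta_0$ usually impose known constraints on $\delta$. Brynjarsd\'ottir and O'Hagan \cite{BO} prescribe its values and derivatives at given inputs. Li and Xiong \cite{LX} prescribe its integrals over given subsets and obtain root-$n$ estimators; see \cite{LX26} for a Bayesian extension.

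The closest work is that of Wang \cite{Wang}, who proposes to recover physical parameters from a detected regime on which the discrepancy vanishes. There the simulator is linear in $\theta$ and the discrepancy is sparse in a finite library. A root-$n$ bound is given for the fit on the clean regime, and the localization guarantee requires the faulty regime to be a union of prescribed bins. For a constant model, Mallik et al.\ \cite{MSBM,MBW} estimate an interval or a convex set on which a regression function stays at its baseline. To our knowledge, neither the minimax rate nor the posterior limit has been established for an unknown region of validity and a nonparametric discrepancy.

Several ideas used below come from other areas. Identification by a majority of valid observations underlies least median of squares \cite{Rousseeuw}, and majority and plurality rules are used for invalid instruments \cite{Kang,Guo}. Fourier methods for locating the common mean of a majority of observations are developed in \cite{JC,KG}. In that setting there is no smoothness, and the rates are logarithmic when a fixed fraction of the means is shifted. Fourier approximation of non-smooth integral functionals, and lower bounds by moment matching, go back to Lepski, Nemirovski and Spokoiny \cite{LNS}.

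\subsection{Goal of This Work}

Tuo \cite{Tuo} asks two things of a calibration method: statistical optimality, and a Bayesian form that quantifies uncertainty. We pursue both aims with $\theta_0$ in place of $\theta^*$.

\section{Regions of Validity and Their Properties}\label{sec_regions}

\begin{definition}
For $0<p\le1$ and $\theta\in\Theta$, the \emph{$p$-discrepancy} of $\theta$ is
\[
\tau_p(\theta)=\min\big\{\tau\ge0:\ |\{x:|r_\theta(x)|\le\tau\}|\ge p\big\}.
\]
Let $\mathcal{C}(s,R,p,\tau)$ be the class of pairs $(\theta_0,\zeta)$ with $\|\zeta\|_{C^s}\le R$ and $\tau_p(\theta_0)\le\tau$. The \emph{region of validity} is $S_0=\{x:\delta(x)=0\}$.
\end{definition}

Thus $\tau_p(\theta_0)\le\tau$ says that the simulator is accurate to within $\tau$ on some set of measure $p$. Whether this determines $\theta_0$ depends on how much two different simulator outputs can overlap. Let $\mathcal{G}$ be the closure in $C(\Omega)$ of the set of secants $(f_\theta-f_{\theta'})/\|\theta-\theta'\|$, $\theta\ne\theta'$. Define the \emph{overlap} of the simulator by
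\[
\beta=\sup_{g\in\mathcal{G}}|\{x:g(x)=0\}| .
\]
This number depends only on the simulator, and we assume that $\beta<1$.

Every element of $\mathcal{G}$ is a secant or has the form $v^T\dot f_\theta$ with $\|v\|=1$. A nonzero real analytic function vanishes only on a null set. Hence $\beta=0$ whenever $f_\theta$ and $\dot f_\theta$ are analytic on $(0,1)^d$, the map $\theta\mapsto f_\theta$ is injective, and the components of each $\dot f_\theta$ are linearly independent. We call a simulator with $\beta=0$ \emph{nondegenerate}.

\begin{lemma}\label{le_overlap}
The set $\mathcal{G}$ is compact in $C(\Omega)$. For each $\eta>0$ there is $t_\eta>0$ such that $|\{|g|\le t_\eta\}|\le\beta+\eta$ for all $g\in\mathcal{G}$. In particular,
\begin{equation}\label{coercive}
\int_Ag^2\ge\eta t_\eta^2\qquad\text{for all }g\in\mathcal{G}\text{ and all }A\subset\Omega\text{ with }|A|\ge\beta+2\eta .
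\end{equation}
\end{lemma}

If $p>(1+\beta)/2$, two sets of measure $p$ intersect in measure greater than $\beta$. So at most one $\theta$ has $\tau_p(\theta)=0$. Conversely, suppose that $f_\theta=f_{\theta'}$ on a set of measure $b$ and that $p<(1+b)/2$. With a suitably placed smooth step function $\chi$, the process $\zeta=f_\theta+\chi(f_{\theta'}-f_\theta)$ satisfies $\tau_p(\theta)=\tau_p(\theta')=0$. For a nondegenerate simulator, $p=1/2$ is therefore the threshold for identification over all smooth true processes. We shall see that much can still be learned below this threshold.

\section{Calibration of Physical Parameters}\label{sec_main}

\subsection{Methodology}\label{sec_method}

Consider the Fej\'er function
\[
F(u)=\int_{-1}^1(1-|t|)e^{\ii tu}\,dt=\Big(\frac{\sin(u/2)}{u/2}\Big)^2,\qquad 1-\frac{u^2}{12}\le F(u)\le\min\Big(1,\frac4{u^2}\Big).
\]
The \emph{agreement} of $\theta$ at frequency $\omega>0$ is
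\[
A_\omega(\theta)=\int_\Omega F(\omega r_\theta(x))\,dx .
\]
It is a smoothed version of the volume on which $f_\theta$ lies within $1/\omega$ of $\zeta$. We want to estimate it at as high a frequency as possible, and this amounts to estimating $e^{\ii t\zeta(x)}$ for $|t|\le\omega$. Pointwise errors can be large, provided that they average out over $x$.

Fix an integer $m\ge1$ and a number $B$ with $E[y_i^2\mid x_i]\le B^2$. Let $P_l$ be the $L_2$ projection onto the functions that are polynomials of degree less than $m$ on each dyadic cube of side $2^{-l}$, and let $H_l(x,x')$ be its kernel. The kernel vanishes unless $x$ and $x'$ lie in the same cube. By scaling and Taylor's formula, there is $C_0=C_0(m,d)$ such that
\begin{equation}\label{proj}
\int H_l(x,x')^2dx'=H_l(x,x)\le C_02^{ld},\qquad \|\zeta-P_l\zeta\|_\infty\le C_0\|\zeta\|_{C^s}2^{-ls}\quad(0<s\le m).
\end{equation}
Set
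\[
\kappa=\frac{d}{4m+2d},\qquad \gamma=\frac{\kappa}{4(d+2)},\qquad J=\lceil(\log L)^2\rceil,\qquad k_j=\lceil\gamma Lj^{-3}\rceil+J .
\]
We use the levels $\mathcal{L}=\{l:n^\kappa\le2^{ld}\le n^2\}$ and the frequencies
\[
\omega_l=\Big(\frac{\gamma\,nL\,2^{-ld}}{4C_0B^2}\Big)^{1/2},\qquad l\in\mathcal{L}.
\]

Let $n_j=n2^{-j-2}$ for $0\le j\le J$. Take disjoint groups of observations, labelled $0,\dots,J$, whose sizes are independent Poisson variables with means $n_0,\dots,n_J$. If the sizes add up to more than $n$, the output is arbitrary. For $l\in\mathcal{L}$ and $x\in\Omega$, put $h_0=H_l(x,\cdot)$ and $h_j=H_{l+j}(x,\cdot)-H_{l+j-1}(x,\cdot)$ for $j\ge1$. Define polynomials in a complex variable $z$ by
\[
G_j(z)=\prod_{i\in\text{group }j}\Big(1+\frac{z\,h_j(x_i)\,y_i}{n_j}\Big).
\]
Write $[G]_k$ for the polynomial $G$ with its terms of degree above $k$ deleted. Our estimators of $e^{\ii t\zeta(x)}$ and $A_{\omega_l}(\theta)$ are
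\begin{align}
\Phi_l(x,t)&=G_0(\ii t)\prod_{j=1}^J[G_j]_{k_j}(\ii t),\label{Phi}\\
\hat A_l(\theta)&=\operatorname{Re}\int_\Omega\int_{-1}^1(1-|t|)\,\Phi_l(x,t\omega_l)\,e^{-\ii t\omega_lf_\theta(x)}\,dt\,dx .\label{Ahat}
\end{align}
The factor $G_0(\ii t)$ is unbiased for $e^{\ii tP_l\zeta(x)}$. The other factors remove the smoothing bias one scale at a time. Finer scales are noisier, but they carry less of $\zeta$, so their factors can be cut at lower degrees.

Finally, let
\[
\hat\Theta_l=\{\theta\in\Theta:\hat A_l(\theta)\ge(1+\beta)/2\},
\]
and let $\hat l$ be the smallest level for which $\bigcap_{l\in\mathcal{L},\,l\ge\hat l}\hat\Theta_l$ is nonempty. The \emph{agreement estimator} $\hat\theta_n$ is the lexicographically first point of this intersection. It is arbitrary if there is no such level. The construction uses none of $s$, $R$, $p$ and $\tau$, apart from the bounds $m$ and $B$.

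\subsection{Asymptotic Theory}

Define
\[
\eps_n=n^{-\frac{s}{2s+d}}(\log n)^{-\frac{s+d}{2s+d}} .
\]

\begin{theorem}\label{th_upper}
Let $0<s\le m$ and $R>0$. Each of the following statements holds with probability tending to one, uniformly over all models \eqref{model} with $\|\zeta\|_{C^s}\le R$ and $E[y_i^2\mid x_i]\le B^2$. The constants $C$ do not depend on $\zeta$ or on the error distribution.
\begin{enumerate}
\item[(i)] If $(1+\beta)/2<p\le1$, then
\begin{equation}\label{oracle}
\|\hat\theta_n-\theta\|\le C\{\eps_n+\tau_p(\theta)\}\qquad\text{for all }\theta\in\Theta .
\end{equation}
\item[(ii)] Suppose that $\beta=0$ and $0<p'<p\le1$. For a deterministic level $l_s=l_s(n,R)$, the set $\{\theta:\hat A_{l_s}(\theta)\ge p'\}$ contains every $\theta$ with $\tau_p(\theta)=0$, and it is covered by $\lfloor1/p'\rfloor$ balls of radius $C\eps_n$.
\end{enumerate}
\end{theorem}

Inequality \eqref{oracle} holds for every smooth true process. At $\theta=\theta_0$ it bounds the error by a quantile of $|\delta|$, whereas the bias of $L_2$ calibration involves $\delta$ on all of $\Omega$. Part (ii) says that a region of validity of any positive measure confines $\theta_0$ to a short list of small balls. The next theorem shows that both terms in \eqref{oracle} are necessary.

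\begin{theorem}\label{th_lower}
Let the errors be Gaussian and $p<1$. Suppose that $\theta\mapsto f_\theta$ is Lipschitz from $\Theta$ to $C^s$, and that $\|f_{\theta_a}\|_{C^s}<R$ for some interior point $\theta_a$. Then there is $c>0$ such that, for every sequence $\tau=\tau(n)\in[0,1]$,
\[
\liminf_{n\to\infty}\ \inf_{\tilde\theta}\ \sup_{(\theta_0,\zeta)\in\mathcal{C}(s,R,p,\tau)}P\big(\|\tilde\theta-\theta_0\|\ge c(\eps_n+\tau)\big)\ge\frac12 ,
\]
where the infimum is over all estimators, including randomized ones.
\end{theorem}

Taking $B^2\ge R^2+\sigma^2$, we conclude that the minimax rate over $\mathcal{C}(s,R,p,\tau)$ is $\eps_n+\tau$ whenever $(1+\beta)/2<p<1$. The rate $\eps_n$ is smaller by a factor $\log n$ than the rate $(\log n/n)^{s/(2s+d)}$ for estimating $\zeta$ uniformly. It is also smaller than the rate $n^{-s/(2s+d)}$ for estimating $\zeta$ at a single point.

\subsection{Bayesian Version}\label{sec_bayes}

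The hard instances behind Theorem \ref{th_lower} have regions of validity perforated by many tiny holes. For a regular region one can do much better, and a change of kernel in the KO model suffices.

\begin{definition}
Let $K$ be a positive definite kernel on $\Omega$, with native space (reproducing kernel Hilbert space) $\NK$. For $S\subset\Omega$, the \emph{masked kernel} is
\[
K_S(x,x')=1\{x\notin S\}\,K(x,x')\,1\{x'\notin S\}.
\]
\end{definition}

A Gaussian process with Tuo's projected kernel is orthogonal to $\dot f_\theta$. A Gaussian process with kernel $K_S$ instead vanishes on $S$. Since $S$ is unknown, we give it a prior.

Let $M=M_n$ be an integer. Cut $\Omega$ into $N=M^d$ congruent cubes, and translate them modulo one by a uniform random vector. This vector is drawn once, independently of the data, and then held fixed. We call the translated cubes \emph{cells}, and we let $S$ range over all unions of cells. The prior makes $\theta$ and $S$ independent, with
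\begin{equation}\label{prior}
\theta\sim\pi,\qquad \Pi(S)\propto e^{\lambda_n|S|},\qquad \delta\mid\theta,S\sim\mathrm{GP}(0,K_S),\qquad \lambda_n=ne^{-\sqrt{\log n}} .
\end{equation}
Let $\mathbf{y}=(y_i)$, $\mathbf{f}_\theta=(f_\theta(x_i))$ and $\mathbf{K}_S=(K_S(x_i,x_j))$. Integrating out $\delta$ gives the posterior
\begin{equation}\label{posterior}
\Pi(\theta,S\mid\text{data})\propto\frac{\pi(\theta)\,e^{\lambda_n|S|}}{\det(\sigma^2I+\mathbf{K}_S)^{1/2}}\exp\Big\{-\frac12(\mathbf{y}-\mathbf{f}_\theta)^T(\sigma^2I+\mathbf{K}_S)^{-1}(\mathbf{y}-\mathbf{f}_\theta)\Big\}.
\end{equation}
Fixing $S=\emptyset$ recovers the KO posterior.

The grid must not be refined faster than the discrepancy becomes visible. Let $\mathcal{D}$ be the closure of $\{\delta\ne0\}$, and put
\[
\varphi(a)=\min_{x\in\mathcal{D}}\int_{\Omega\cap(x+(-a,a)^d)}\delta^2 ,\qquad a>0,
\]
with $\varphi=1$ if $\mathcal{D}$ is empty. By compactness, $\varphi(a)>0$ for every continuous $\delta$.

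\begin{theorem}\label{th_bvm}
Let the errors be Gaussian, and assume the following.
\begin{enumerate}
\item[(a)] The kernel $K$ is H\"older continuous, $\delta\in\NK$, and $\theta\mapsto f_\theta$ is Lipschitz from $\Theta$ to $\NK$.
\item[(b)] The region $S_0$ has a boundary of measure zero, $|S_0|>\beta$, and $|\{\zeta=f_\theta\}|<|S_0|$ for every $\theta\ne\theta_0$.
\item[(c)] The point $\theta_0$ is interior to $\Theta$, the density $\pi$ is continuous, and $\pi(\theta_0)>0$.
\item[(d)] $M_n\to\infty$, $M_n\le\log n$, and $\varphi(M_n^{-d-2})\,e^{\sqrt{\log n}}\to\infty$.
\end{enumerate}
Define
\[
\mathcal{I}=\frac1{\sigma^2}\int_{S_0}\dot f_{\theta_0}\dot f_{\theta_0}^T,\qquad W_n=\frac1{\sigma^2\sqrt n}\sum_{i:\,x_i\in S_0}e_i\dot f_{\theta_0}(x_i),
\]
and let $S_n$ be the union of the cells that do not meet $\mathcal{D}$. Then $\mathcal{I}$ is positive definite, $|S_0\setminus S_n|\to0$, and, in probability,
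\[
\Pi(S=S_n\mid\text{\rm data})\to1,\qquad
\big\|\Pi\big(\sqrt n(\theta-\theta_0)\in\cdot\mid\text{\rm data}\big)-N(\mathcal{I}^{-1}W_n,\mathcal{I}^{-1})\big\|_{TV}\to0 .
\]
The posterior mean $\bar\theta_n$ satisfies $\sqrt n(\bar\theta_n-\theta_0)=\mathcal{I}^{-1}W_n+o_p(1)$, which converges in law to $N(0,\mathcal{I}^{-1})$.
\end{theorem}

The matrix $\mathcal{I}$ is the Fisher information of an experimenter who is told $S_0$ and knows nothing about $\delta$ elsewhere. The posterior mean thus matches that experimenter's efficient estimator. The equal-tailed credible intervals for the components of $\theta$ have asymptotically correct coverage for the physical values. No majority is required, and for a nondegenerate simulator $S_0$ can be arbitrarily small.

\begin{rem}
For every $\delta$, condition (d) holds if $M_n$ grows slowly enough. The single choice $M_n=\lceil\log\log n\rceil$ works whenever $\varphi(a)\ge\exp(-a^{-k})$ for some $k$ and all small $a$. This includes discrepancies that leave zero like a power of the distance to $S_0$, or like $\exp(-1/\text{distance})$. In example \eqref{hooke}, conditions (a), (b) and (d) then hold for every $x_*\in(0,1)$, with a Mat\'ern kernel whose native space is $H^1$ or $H^2$.
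\end{rem}

\subsection{Confidence Sets with Uniform Coverage}

Theorem \ref{th_bvm} concerns a fixed truth. We now ask what a uniform guarantee costs. Fix $\alpha\in(0,1/2)$. A confidence set is \emph{honest} over a class of pairs $(\theta_0,\zeta)$ if it contains $\theta_0$ with probability at least $1-\alpha$ under every pair in the class. Put $\rho_n=n^{-2s/(4s+d)}$, so that $n^{-1/2}\ll\rho_n\ll\eps_n$.

\begin{theorem}\label{th_conf}
Let $(1+\beta)/2<p<1$. In parts (i) and (ii), suppose that the errors are Gaussian, that $s\ge d/4$, and that $\theta\mapsto f_\theta$ is Lipschitz from $\Theta$ to $C^s$. Write $\mathcal{C}=\mathcal{C}(s,R,p,0)$.
\begin{enumerate}
\item[(i)] Take $(\theta_0,\zeta)\in\mathcal{C}$ such that $\theta_0$ is interior, $\|\zeta\|_{C^s}<R$, and the interior of $S_0$ has measure greater than $p$. For each $\epsilon>0$ there is $c>0$ with the following property. Under $(\theta_0,\zeta)$, every set that is honest over $\mathcal{C}$ has diameter at least $c\rho_n$ with probability at least $1-2\alpha-\epsilon-o(1)$.
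\item[(ii)] There is a set, honest over $\mathcal{C}$, whose diameter is $O_p(\rho_n)$ under every pair in $\mathcal{C}$ that satisfies $|S_0|>p$ and the conditions of Theorem \ref{th_bvm}.
\item[(iii)] Fix $l_0$. Consider all models \eqref{model} in which $E[y_i^2\mid x_i]\le B^2$ and $S_0$ contains dyadic cubes of side $2^{-l_0}$ with total volume at least $p$. There is a set that is honest over this class for every $n$ and has diameter at most $Cn^{-1/2}$.
\end{enumerate}
\end{theorem}

Guarding against perforated regions thus widens a confidence set to the order $\rho_n$, even when the actual region is regular. A known lower bound on the thickness of the region restores the order $n^{-1/2}$, with no smoothness assumption on $\zeta$.

\section{Discussion}\label{sec_discussion}

Some assumption is needed to separate a physical parameter from model discrepancy. We have shown that the existence of a sufficiently large region of validity is enough, without knowledge of where it lies. Three rates describe the problem. The worst-case rate is $\eps_n$. At a regular truth the rate is $n^{-1/2}$, and a KO posterior with a masked kernel is efficient. Confidence sets that remain honest over the whole class have diameter of order $\rho_n$ at such a truth.

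The data can reveal that some parameter value fits on a large set. That this value is the physical one remains a scientific judgment. When the simulator is inaccurate almost everywhere, the term $\tau_p(\theta_0)$ in \eqref{oracle} is large, and Theorem \ref{th_lower} shows that no method avoids it.

We have assumed a cheap simulator and a uniform random design. Theorem \ref{th_bvm} also uses a known noise variance, a fixed kernel, and a prior on regions that depends on $n$. The tuning constants were chosen to keep the proofs short, and we make no claim about their performance in small samples.

\section{Technical Proofs}\label{sec_proofs}

\subsection{Proof of Lemma \ref{le_overlap}}

Each secant equals $\int_0^1v^T\dot f_{\theta'+t(\theta-\theta')}\,dt$ for a unit vector $v$. The secants are therefore uniformly bounded and equicontinuous, so $\mathcal{G}$ is compact.

If no $t_\eta$ exists, there are $g_k\in\mathcal{G}$ with $|\{|g_k|\le1/k\}|>\beta+\eta$. A subsequence converges uniformly to some $g\in\mathcal{G}$. Then $|\{|g|\le t\}|\ge\beta+\eta$ for all $t>0$, whence $|\{g=0\}|\ge\beta+\eta$. This contradicts the definition of $\beta$. Finally, \eqref{coercive} holds because $|g|>t_\eta$ on a subset of $A$ of measure at least $\eta$.

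\subsection{Some Lemmas}

The total size of the Poisson groups has mean less than $n/2$, so it exceeds $n$ with exponentially small probability. We may therefore analyze the estimator as if the groups were drawn from an infinite sample. They are then independent Poisson point processes. All bounds in this subsection are uniform over the models in Theorem \ref{th_upper}, and $\|X\|_2=(E|X|^2)^{1/2}$.

Choose $c_1>0$ so small that
\begin{equation}\label{c1}
2C_0Rc_12^{-(j-1)s}\le e^{-2}\gamma j^{-3}\qquad\text{for all }j\ge1 .
\end{equation}
Let $l_s$ be the smallest $l\in\mathcal{L}$ with
\begin{equation}\label{admissible}
\omega_l2^{-ls}\le c_1L .
\end{equation}
The left side decreases in $l$. At the largest level in $\mathcal{L}$ we have $\omega_l\to0$. At the smallest level the left side is at least $cn^{1/4}$, because $\kappa(2s+d)/(2d)\le1/4$. So for large $n$ the level $l_s$ exists, \eqref{admissible} holds for all $l\ge l_s$, and it fails at $l_s-1$. This gives $2^{-l_s}\asymp(L/n)^{1/(2s+d)}$ and
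\begin{equation}\label{omegas}
\omega_{l_s}\asymp1/\eps_n .
\end{equation}

\begin{lemma}\label{le_char}
Uniformly over $l\in\mathcal{L}$ with $l\ge l_s$, over $x\in\Omega$ and over $|t|\le\omega_l$,
\[
E\,\Phi_l(x,t)=e^{\ii t\zeta(x)}+o(1),\qquad\text{and}\qquad \|\Phi_l(x,t)\|_2\le n^{\kappa/4}\ \text{ for large }n.
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_l$, $b_j=\int h_j\zeta$ and $v_j=E[h_j(x_1)^2y_1^2]/n_j$. Then $\sum_{j=0}^Jb_j=P_{l+J}\zeta(x)$. Since the projections are nested, $\int h_j^2\le H_{l+j}(x,x)$. By \eqref{proj}, \eqref{c1} and \eqref{admissible},
\begin{equation}\label{bv}
\omega^2v_j\le\gamma L2^{j(d+1)}\quad(j\ge0),\qquad \omega|b_j|\le e^{-2}\gamma Lj^{-3}\le e^{-2}k_j\quad(j\ge1).
\end{equation}
A product of a Poisson$(\nu)$ number of independent copies of $1+X$ has mean $e^{\nu EX}$. Applying this to $G_j(z)$ and to $|G_j(z)|^2$ gives
\begin{equation}\label{pgf}
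E\,G_j(z)=e^{zb_j},\qquad E|G_j(z)|^2=\exp(2b_j\operatorname{Re}z+v_j|z|^2).
\end{equation}

We first bound the bias. By \eqref{pgf}, $E[G_j]_{k_j}(\ii t)$ is the Taylor polynomial of degree $k_j$ of $e^{\ii tb_j}$. By \eqref{bv}, its distance from $e^{\ii tb_j}$ is at most
\[
\frac{(\omega|b_j|)^{k_j+1}}{(k_j+1)!}\le\Big(\frac{e\,\omega|b_j|}{k_j+1}\Big)^{k_j+1}\le e^{-J}.
\]
The factors in \eqref{Phi} are independent, so
\[
|E\,\Phi_l(x,t)-e^{\ii t\zeta(x)}|\le(1+e^{-J})^J-1+\omega\|\zeta-P_{l+J}\zeta\|_\infty .
\]
The last term is at most $C_0Rc_1L2^{-Js}$. The whole bound tends to zero because $J\ge(\log L)^2$.

We now bound the second moment. By \eqref{bv} and \eqref{pgf}, $\|G_0(\ii t)\|_2\le e^{\gamma L/2}$. For $j\ge1$ let $\varrho_j=2^{j(d+2)/2}$, and let $g_{jk}$ be the coefficient of $z^k$ in $G_j$. Cauchy's formula on the circle $|z|=\omega/\varrho_j$ and Minkowski's inequality yield
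\[
(\omega/\varrho_j)^k\|g_{jk}\|_2\le\sup_{|z|=\omega/\varrho_j}\|G_j(z)\|_2\le\exp\big(\omega|b_j|+\gamma L2^{-j-1}\big).
\]
Hence
\[
\big\|[G_j]_{k_j}(\ii t)\big\|_2\le(k_j+1)\,\varrho_j^{k_j}\exp\big(e^{-2}\gamma Lj^{-3}+\gamma L2^{-j-1}\big).
\]
We have $\sum_{j\le J}jk_j\le\gamma L\pi^2/6+O(J^3)$ and $\sum_{j\le J}\log(k_j+1)=O(J\log L)$. Both $O$-terms are $o(L)$. Multiplying over the independent groups, we obtain
\[
\log\|\Phi_l(x,t)\|_2\le\gamma L\Big\{1+e^{-2}\sum_{j\ge1}j^{-3}+(d+2)\frac{\pi^2\log2}{12}\Big\}+o(L).
\]
The expression in braces is less than $1.17+0.58(d+2)$, which is less than $d+2$. Since $(d+2)\gamma=\kappa/4$, the lemma follows.
\end{proof}

\begin{lemma}\label{le_uniform}
For every $\eta>0$, the event
\[
\mathcal{E}_\eta=\big\{|\hat A_l(\theta)-A_{\omega_l}(\theta)|\le\eta\ \text{ for all }\theta\in\Theta\text{ and all }l\in\mathcal{L},\ l\ge l_s\big\}
\]
has probability tending to one.
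\end{lemma}

\begin{proof}
By Lemma \ref{le_char}, $E\hat A_l(\theta)-A_{\omega_l}(\theta)=o(1)$ uniformly in $\theta$ and $l\ge l_s$.

Fix $l$ and split the outer integral in \eqref{Ahat} as $\hat A_l=\sum_QX_Q$, where $Q$ runs over the dyadic cubes of side $2^{-l}$. The process $X_Q(\theta)$ depends only on the observations in $Q$, so these processes are independent. Put
\[
\bar X_Q=\int_Q\int_{-1}^1(1-|t|)|\Phi_l(x,t\omega_l)|\,dt\,dx .
\]
Then $\sup_\theta|X_Q(\theta)|\le\bar X_Q$ and $\|\bar X_Q\|_2\le2^{-ld}n^{\kappa/4}$. Moreover, $X_Q$ is Lipschitz in $\theta$ with constant $C\omega_l\bar X_Q\le Cn\bar X_Q$.

Take an $n^{-2}$-net of $\Theta$ with at most $Cn^{2q}$ points. Symmetrization and the maximal inequality for Rademacher sums on this net give
\[
E\sup_\theta|\hat A_l(\theta)-E\hat A_l(\theta)|\le C\sqrt L\Big(\sum_QE\bar X_Q^2\Big)^{1/2}+\frac Cn\sum_QE\bar X_Q\le C\sqrt L\,n^{-\kappa/4},
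\]
where we used $2^{ld}\ge n^\kappa$. Summing over the $O(L)$ levels and applying Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{le_moments}
Let $k\ge1$ and $0<w\le1/2$. There are probability measures $\mu_0,\mu_1$ on $[-k/w,k/w]$ whose first $k$ moments agree and which satisfy $\mu_0(\{0\})\ge1-w$ and $\mu_1(\{1\})\ge1-w$.
\end{lemma}

\begin{proof}
Put $A=k/w\ge2$. For a polynomial $P$ of degree at most $k$, Bernstein's inequality states that $|P'(u)|\le k(A^2-u^2)^{-1/2}\sup_{[-A,A]}|P|$ for $|u|<A$. Hence $|P(0)-P(1)|\le2w\sup_{[-A,A]}|P|$.

By the Hahn--Banach and Riesz theorems, there is a signed measure $\nu$ on $[-A,A]$, of total variation at most $2w$, with $\int P\,d\nu=P(0)-P(1)$ for all such $P$. Taking $P=1$ shows that $\nu^+$ and $\nu^-$ have the same mass $w'\le w$. Let $\mathrm{d}_u$ denote the point mass at $u$. The measures $\mu_0=(\mathrm{d}_0+\nu^-)/(1+w')$ and $\mu_1=(\mathrm{d}_1+\nu^+)/(1+w')$ have the required properties.
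\end{proof}

\subsection{Proof of Theorem \ref{th_upper}}

We begin with a deterministic fact. Suppose that
\begin{equation}\label{far}
\omega\|\theta-\theta'\|\ge4/(t_\eta\sqrt\eta).
\end{equation}
By Lemma \ref{le_overlap}, $\omega|f_\theta-f_{\theta'}|>4/\sqrt\eta$ outside a set of measure at most $\beta+\eta$. At such a point, one of $\omega|r_\theta|$ and $\omega|r_{\theta'}|$ exceeds $2/\sqrt\eta$. Therefore
\begin{equation}\label{exclusive}
\min\{F(\omega r_\theta),F(\omega r_{\theta'})\}\le\eta\quad\text{outside a set of measure at most }\beta+\eta .
\end{equation}

(i) Define $\eta>0$ by $p=(1+\beta)/2+5\eta$, and work on $\mathcal{E}_\eta$. Fix $\theta$ and write $\tau=\tau_p(\theta)$. Since $\Theta$ is bounded, we may assume that $\tau\le1$. Let $l^*$ be the smallest level $l\ge l_s$ with $\omega_l\tau\le\sqrt\eta$. It exists for large $n$. By \eqref{omegas} and the minimality of $l^*$,
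\[
1/\omega_{l^*}\le C(\eps_n+\tau).
\]
For all $l\ge l^*$ we have $A_{\omega_l}(\theta)\ge p(1-\eta/12)\ge p-\eta$, and so $\theta\in\hat\Theta_l$. It follows that $\hat l\le l^*$ and $\hat\theta_n\in\hat\Theta_{l^*}$. With $\omega=\omega_{l^*}$ we get
\[
A_\omega(\theta)+A_\omega(\hat\theta_n)\ge(p-\eta)+\Big(\frac{1+\beta}2-\eta\Big)=1+\beta+3\eta .
\]
If \eqref{far} held with $\theta'=\hat\theta_n$, then \eqref{exclusive} would bound this sum by $1+\beta+2\eta$. So \eqref{far} fails, which proves \eqref{oracle}.

(ii) Let $k=\lfloor1/p'\rfloor+1$, so that $kp'>1$. Choose $\eta\le p-p'$ with $k(p'-\eta)>1+k\eta+k^3\eta$. Work on $\mathcal{E}_\eta$, with $\omega=\omega_{l_s}$. If $\tau_p(\theta)=0$, then $\hat A_{l_s}(\theta)\ge p-\eta\ge p'$.

Suppose that the set contains $k$ points $\theta_1,\dots,\theta_k$ which pairwise satisfy \eqref{far}. By \eqref{exclusive}, outside a set of measure at most $k^2\eta$, at most one of the values $F(\omega r_{\theta_j})$ exceeds $\eta$. Thus
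\[
k(p'-\eta)\le\sum_{j=1}^kA_\omega(\theta_j)\le1+k\eta+k^3\eta,
\]
a contradiction. A maximal separated subset therefore has at most $k-1$ points, and \eqref{omegas} gives the claimed covering.

\subsection{Proof of Theorem \ref{th_lower}}\label{sec_lowerproof}

It suffices to prove the bound separately for $\tau$ and for $\eps_n$. For $\tau$, take $\zeta=f_{\theta_a}$ and $\|\theta_b-\theta_a\|=c\tau$ with $c$ small. Both $(\theta_a,\zeta)$ and $(\theta_b,\zeta)$ belong to the class, and they produce the same data. Under one of them the error is at least $c\tau/2$ with probability at least $1/2$.

For $\eps_n$ we use pairs with $\tau=0$. Choose $w\le1/2$ with $(1-w)^2>p$. Choose a smooth function $0\le\psi\le1$, compactly supported in $(0,1)^d$, that equals one on a set of measure at least $1-w$. Cut $\Omega$ into cubes $Q$ of side $h$, and let $\psi_Q$ be $\psi$ rescaled to $Q$. For any coefficients $a_Q$ and any $g\in C^s$,
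\begin{equation}\label{bumps}
\Big\|g\sum_Qa_Q\psi_Q\Big\|_{C^s}\le Ch^{-s}\|g\|_{C^s}\max_Q|a_Q| .
\end{equation}

Take $1/h=\lceil(n/L)^{1/(2s+d)}\rceil$, so that $h^s\asymp L\eps_n$ and $nh^{2s+d}\asymp L$. Let $\|\theta_b-\theta_a\|=c\eps_n$, let $g=f_{\theta_b}-f_{\theta_a}$, and put
\[
\zeta=f_{\theta_a}+g\sum_Qa_Q\psi_Q .
\]
Under prior $0$ the $a_Q$ are independent with law $\mu_0$, and under prior $1$ they are independent with law $\mu_1$. Here $\mu_0$ and $\mu_1$ are given by Lemma \ref{le_moments} with $k=\lceil L\rceil$.

By \eqref{bumps}, $\|\zeta-f_{\theta_a}\|_{C^s}\le Cc$, so $\|\zeta\|_{C^s}\le R$ if $c$ is small. On $\{\psi_Q=1\}$ we have $\zeta=f_{\theta_a}$ if $a_Q=0$, and $\zeta=f_{\theta_b}$ if $a_Q=1$. By the law of large numbers, with probability tending to one, $\tau_p(\theta_a)=0$ under prior $0$ and $\tau_p(\theta_b)=0$ under prior $1$.

It remains to show that the total variation distance between the two marginal laws of the data tends to zero. Since $nh^d$ grows polynomially, with probability tending to one every cube contains at most $2nh^d$ design points. Condition on such a design, and put
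\[
u_Q=\sigma^{-2}\sum_ig(x_i)^2\psi_Q(x_i)^2 .
\]
Then $(k/w)^2u_Q\le Cc^2L^2\eps_n^2nh^d\le Cc^2L$, which is at most $e^{-3}k$ if $c$ is small.

Let $\Lambda_a$ be the likelihood ratio of the responses in $Q$ for $a_Q=a$ against $a_Q=0$. Under $a_Q=0$,
\begin{equation}\label{lr}
E[\Lambda_a\Lambda_{a'}]=e^{aa'u_Q}.
\end{equation}
Expanding the exponential and using the matching moments, we find
\[
E\Big(\int\Lambda_a\,d(\mu_0-\mu_1)(a)\Big)^2=\sum_{j>k}\frac{u_Q^j}{j!}\Big(\int a^j\,d(\mu_0-\mu_1)\Big)^2\le4\sum_{j>k}\frac{(e^{-3}k)^j}{j!}\le4\sum_{j>k}e^{-2j}\le n^{-2}.
\]
So the total variation distance within each cube is at most $1/n$. The cubes are conditionally independent, and there are $h^{-d}=o(n)$ of them. The total distance therefore tends to zero, and the two error probabilities of any test between the priors add up to at least $1-o(1)$. Applying this to the test that chooses the point of $\{\theta_a,\theta_b\}$ nearer to $\tilde\theta$ proves the theorem.

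\subsection{Proof of Theorem \ref{th_bvm}}

We use the following maximal inequality \cite[Example 19.7 and Corollary 19.35]{vdV}. Let $Z_1,\dots,Z_n$ be independent and identically distributed. Suppose that $|m_\theta|\le\bar m$ and $|m_\theta-m_{\theta'}|\le\bar m\|\theta-\theta'\|$ for $\theta,\theta'\in\Theta$. Then
\begin{equation}\label{maximal}
E\sup_{\theta}\Big|\sum_{i=1}^n\{m_\theta(Z_i)-Em_\theta(Z_i)\}\Big|\le C_\Theta\sqrt n\,\|\bar m(Z_1)\|_2 .
\end{equation}

\medskip\noindent\emph{Step 1: the grid.}
Regard $\Omega$ as a torus with the maximum metric. Then $S_n\subset S_0$, and $S_n$ contains every point at distance greater than $1/M$ from $\mathcal{D}$. Since the boundary of $S_0$ is null, $|S_0\setminus S_n|\to0$ uniformly in the translation.

Put $a=M^{-d-2}$ and $b=1/(2M)-a$. We claim that
\begin{equation}\label{shell}
|\{x:b<\dist(x,\mathcal{D})\le b+a\}|\le da/b .
\end{equation}
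To see this, enlarge $\mathcal{D}+[-b,b]^d$ by $a$ in one coordinate direction at a time. Each section in that direction is a union of arcs of length at least $2b$. It has at most $1/(2b)$ components, and each component grows by at most $2a$. This proves \eqref{shell}.

The center of each cell is uniformly distributed. So the probability that some center falls in the set in \eqref{shell} is at most $Nda/b=O(1/M)$. If no center falls there, each cell that meets $\mathcal{D}$ contains an open cube of half-side $a$ centered at a point of $\mathcal{D}$. Hence
\begin{equation}\label{visible}
\int_Q\delta^2\ge\varphi_n:=\varphi(M^{-d-2})\qquad\text{for every cell }Q\not\subset S_n .
\end{equation}
From now on we condition on a translation for which \eqref{visible} holds. All bounds below are uniform over such translations.

\medskip\noindent\emph{Step 2: the marginal likelihood.}
Fix $S$. Let $\mathbf{K}$ be the matrix of $K$ on the design points outside $S$, and let bold lowercase letters denote vectors indexed by those points. Put $\mathbf{G}=(\sigma^2I+\mathbf{K})^{-1}$ and $\mathbf{H}=\mathbf{K}\mathbf{G}$. Up to a factor that does not depend on $(\theta,S)$, the posterior \eqref{posterior} equals $\pi(\theta)\exp\{\lambda_n|S|+\ell(\theta,S)\}$, where
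\begin{align}
\ell(\theta,S)={}&-\frac1{2\sigma^2}\sum_{x_i\in S}\{r_\theta(x_i)^2+2e_ir_\theta(x_i)\}-\frac12\mathbf{r}_\theta^T\mathbf{G}\mathbf{r}_\theta-\mathbf{r}_\theta^T\mathbf{G}\mathbf{e}\nonumber\\
&+\frac{\mathbf{e}^T\mathbf{H}\mathbf{e}}{2\sigma^2}-\frac12\log\det(I+\sigma^{-2}\mathbf{K}).\label{ell}
\end{align}

For $h\in\NK$ and any vector $\mathbf{v}$, the reproducing property gives $(\mathbf{v}^T\mathbf{h})^2\le\|h\|_{\NK}^2\mathbf{v}^T\mathbf{G}^{-1}\mathbf{v}$. Taking $\mathbf{v}=\mathbf{G}\mathbf{h}$ and $\mathbf{v}=\mathbf{G}\mathbf{e}$, we get
\begin{equation}\label{rkhs}
\mathbf{h}^T\mathbf{G}\mathbf{h}\le\|h\|_{\NK}^2,\qquad|\mathbf{h}^T\mathbf{G}\mathbf{e}|\le\|h\|_{\NK}\|\mathbf{e}\|/\sigma .
\end{equation}
By (a), the second and third terms of \eqref{ell} are thus $O_p(\sqrt n)$, uniformly in $(\theta,S)$.

Next, let $\alpha_0$ be the H\"older exponent of $K$, and cut $\Omega$ into $k^d$ cubes with $k=\lceil n^{1/(2d)}\rceil$. Write a process with covariance $K$ as its value at the center of the cube plus a remainder. This shows that $\sigma^{-2}\mathbf{K}\preceq\mathbf{K}_1+\mathbf{K}_2$ for positive semi-definite matrices with $\operatorname{rank}\mathbf{K}_1\le k^d$, $\tr\mathbf{K}_1\le Cn$ and $\tr\mathbf{K}_2\le Cnk^{-\alpha_0}$. Therefore, for some $\alpha_1<1$,
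\[
\tr\mathbf{H}\le\log\det(I+\sigma^{-2}\mathbf{K})\le\log\det(I+\mathbf{K}_1)+\tr\mathbf{K}_2\le Cn^{\alpha_1}.
\]
Since $0\preceq\mathbf{H}\preceq I$, conditionally on the design we have $E\exp\{\mathbf{e}^T\mathbf{H}\mathbf{e}/(4\sigma^2)\}\le\exp(\tr\mathbf{H}/2)$. A union bound over the $2^N$ regions shows that the fourth term of \eqref{ell} is $O_p(n^{\alpha_1}+N)$, uniformly in $S$.

Finally, apply \eqref{maximal} to the first term of \eqref{ell}, one cell at a time. Altogether,
\begin{equation}\label{global}
\sup_{\theta,S}\Big|\ell(\theta,S)+\frac n{2\sigma^2}\int_Sr_\theta^2\Big|=O_p(n^{\alpha_1}+N\sqrt n)=o_p(\lambda_n/N),
\end{equation}
because $N\le L^d$ and $\lambda_n=n^{1-o(1)}$.

\medskip\noindent\emph{Step 3: a large wrong region fits badly.}
We show that, for large $n$,
\begin{equation}\label{badfit}
\inf_\theta\int_Sr_\theta^2\ge c\varphi_n\qquad\text{whenever }|S|\ge|S_n|\text{ and }S\ne S_n .
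\end{equation}
Note that $\varphi_n$ is bounded, and that $|S|\ge|S_0|-o(1)$ for these regions. Let $\eta=(|S_0|-\beta)/5$. Choose $t_0>0$ with $|\{0<|\delta|\le2t_0\}|\le\eta$, and let $U=\{\theta:\|f_\theta-f_{\theta_0}\|_\infty<t_0\}$.

By (b) and the compactness argument in the proof of Lemma \ref{le_overlap}, there is $t_1>0$ such that $|\{|r_\theta|\le t_1\}|\le|S_0|-2t_1$ for all $\theta\notin U$. For such $\theta$ and large $n$ we have $\int_Sr_\theta^2\ge t_1^3$.

Now let $\theta\in U$. If $|S\cap\{|\delta|>2t_0\}|\ge\eta$, then $\int_Sr_\theta^2\ge\eta t_0^2$. Otherwise $|S\cap S_0|\ge|S|-2\eta\ge\beta+2\eta$ for large $n$, and \eqref{coercive} gives
\[
\int_Sr_\theta^2\ge\eta t_\eta^2\|\theta-\theta_0\|^2 .
\]
Also, $S$ contains a cell that is not in $S_n$, so \eqref{visible} gives
\[
\Big(\int_Sr_\theta^2\Big)^{1/2}\ge\sqrt{\varphi_n}-C\|\theta-\theta_0\| .
\]
The last two inequalities together imply $\int_Sr_\theta^2\ge c\varphi_n$. This proves \eqref{badfit}.

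\medskip\noindent\emph{Step 4: selection of the region.}
The ball $\|\theta-\theta_0\|\le n^{-1/2}$ has prior mass at least $cn^{-q/2}$, and $n\int_{S_n}r_\theta^2\le C$ on it. By \eqref{global}, uniformly in $S$,
\[
\log\frac{\Pi(S\mid\text{data})}{\Pi(S_n\mid\text{data})}\le\lambda_n(|S|-|S_n|)-\frac n{2\sigma^2}\inf_\theta\int_Sr_\theta^2+o_p(\lambda_n/N).
\]
If $|S|<|S_n|$, the first term on the right is at most $-\lambda_n/N$. For every other $S\ne S_n$, \eqref{badfit} and (d) bound the first two terms by $\lambda_n-cn\varphi_n\le-\lambda_n$. Summing over the $2^N$ regions gives
\begin{equation}\label{selection}
\Pi(S\ne S_n\mid\text{data})=o_p(1/n).
\end{equation}

\medskip\noindent\emph{Step 5: the posterior given $S=S_n$.}
Write $\theta=\theta_0+u/\sqrt n$ and $h=f_\theta-f_{\theta_0}$, and let $\Lambda_n(u)=\ell(\theta,S_n)-\ell(\theta_0,S_n)$. Since $\delta=0$ on $S_n$,
\begin{equation}\label{local}
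\Lambda_n(u)=\frac1{\sigma^2}\sum_{x_i\in S_n}e_ih(x_i)-\frac1{2\sigma^2}\sum_{x_i\in S_n}h(x_i)^2+\mathbf{h}^T\mathbf{G}(\mathbf{r}_{\theta_0}+\mathbf{e})-\frac12\mathbf{h}^T\mathbf{G}\mathbf{h}.
\end{equation}

Fix $u$. By (a), $\|h\|_{\NK}\le C\|u\|/\sqrt n$. By \eqref{rkhs}, both $\mathbf{h}^T\mathbf{G}\mathbf{h}$ and $\mathbf{h}^T\mathbf{G}\mathbf{r}_{\theta_0}$ tend to zero. The term $\mathbf{h}^T\mathbf{G}\mathbf{e}$ has conditional mean zero and conditional variance $\sigma^2\mathbf{h}^T\mathbf{G}^2\mathbf{h}\le\mathbf{h}^T\mathbf{G}\mathbf{h}$, so it is $o_p(1)$. Moreover, $h=u^T\dot f_{\theta_0}/\sqrt n+O(1/n)$ uniformly on $\Omega$, and $|S_0\setminus S_n|\to0$. Hence
\begin{equation}\label{lan}
\Lambda_n(u)=u^TW_n-\tfrac12u^T\mathcal{I}u+o_p(1).
\end{equation}
The matrix $\mathcal{I}$ is positive definite by \eqref{coercive}, since $v^T\dot f_{\theta_0}\in\mathcal{G}$ for every unit vector $v$.

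We next bound $\Lambda_n$ uniformly in $u$. By \eqref{maximal},
\[
\sup_\theta\Big\|\sum_{x_i\in S_n}e_i\dot f_\theta(x_i)\Big\|=O_p(\sqrt n).
\]
As $\Theta$ is convex, the first term of \eqref{local} is at most $O_p(1)\|u\|$. The same bound holds for the third term by \eqref{rkhs}, and the fourth term is nonpositive. Since $\mathcal{G}$ is compact in $C(\Omega)$, Chebyshev's inequality on finite nets gives
\[
\sup_{g\in\mathcal{G}}\Big|\frac1n\sum_{x_i\in S_n}g(x_i)^2-\int_{S_n}g^2\Big|=o_p(1).
\]
By \eqref{coercive}, the second term of \eqref{local} is then at most $-c\|u\|^2$ with probability tending to one. So for large $T$, with limiting probability as close to one as we wish,
\begin{equation}\label{dominate}
\|W_n\|\le T\quad\text{and}\quad\Lambda_n(u)\le T\|u\|-c\|u\|^2\ \text{ for all }u\in\sqrt n(\Theta-\theta_0).
\end{equation}

Extend $\pi$ by zero outside $\Theta$, and consider
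\[
\int(1+\|u\|)\Big|\pi(\theta_0+u/\sqrt n)e^{\Lambda_n(u)}-\pi(\theta_0)e^{u^TW_n-u^T\mathcal{I}u/2}\Big|\,du .
\]
On the event \eqref{dominate}, the integrand is bounded by a fixed integrable function. By \eqref{lan}, it tends to zero in probability for each $u$. Taking expectations on that event, and using Fubini's theorem and dominated convergence, we see that the integral is $o_p(1)$.

The second function inside the absolute value is proportional to the $N(\mathcal{I}^{-1}W_n,\mathcal{I}^{-1})$ density, and its integral is bounded away from zero. After normalization we obtain the total variation limit and the expansion of the mean for the posterior given $S=S_n$. By \eqref{selection} and the boundedness of $\Theta$, both statements hold for the full posterior. The central limit theorem gives $W_n\to N(0,\mathcal{I})$ in law, and the proof is complete.

\subsection{Proof of Theorem \ref{th_conf}}

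Part (i) uses the second moment method of nonparametric testing \cite{IS}. Part (ii) uses risk estimation on a second sample, as in \cite{RV}. In parts (ii) and (iii), define $\eta>0$ by $2p-1=\beta+2\eta$.

(i) Take $1/h=\lfloor n^{2/(4s+d)}\rfloor$. Then $h^s\asymp\rho_n$, and $nh^d\ge1$ because $s\ge d/4$. Choose $w>0$ so small that $(1-w)^2$ times the measure of the interior of $S_0$ exceeds $p$, and take $\psi_Q$ as in Section \ref{sec_lowerproof}. Let $\|\theta_1-\theta_0\|=c\rho_n$ and $g=f_{\theta_1}-f_{\theta_0}$, and put
\[
\zeta'=\zeta+g\sum_{Q\subset S_0}a_Q\psi_Q .
\]
The $a_Q$ are independent. They equal $1$ with probability $1-w$ and $-(1-w)/w$ otherwise, so they have mean zero.

By \eqref{bumps}, $\|\zeta'\|_{C^s}\le R$ if $c$ is small. The cubes $Q\subset S_0$ exhaust the interior of $S_0$ as $h\to0$. Hence $(\theta_1,\zeta')\in\mathcal{C}$ with probability tending to one.

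Given the design, let $\chi^2$ be the chi-square divergence of the mixture law of the responses from their law under $\zeta$. With $u_Q$ as in Section \ref{sec_lowerproof}, identity \eqref{lr} and Hoeffding's lemma give $1+\chi^2\le\exp(C\sum_Qu_Q^2)$. The number of design points in a cube is binomial, so
\[
E\sum_Qu_Q^2\le Cc^4\rho_n^4(n+n^2h^d)\le Cc^4 .
\]
The total variation distance between the two laws of the data is therefore at most $E\min(1,\sqrt{\chi^2})\le Cc^2$.

An honest set contains $\theta_1$ with probability at least $1-\alpha-o(1)$ under the mixture. Under $\zeta$ it thus contains both $\theta_0$ and $\theta_1$ with probability at least $1-2\alpha-Cc^2-o(1)$. Taking $c$ small proves (i).

(ii) From the first half of the data, compute the posterior mean $\tilde\theta$ and the most probable region $\tilde S$ under \eqref{posterior}. Take $m\ge s$ and a level $l$ with $2^{-l}\asymp n^{-2/(4s+d)}$. Let $U$ be the union of the dyadic cubes of side $2^{-l}$ contained in $\tilde S$. From the second half, of size $n'$, compute
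\[
T=\frac1{n'(n'-1)}\sum_{i\ne j}\{y_i-f_{\tilde\theta}(x_i)\}\{y_j-f_{\tilde\theta}(x_j)\}H_l(x_i,x_j)1\{x_i\in U\}.
\]
Given the first half, $T$ is a U-statistic with mean $t=\int_U(P_lr_{\tilde\theta})^2$. By Hoeffding's decomposition and \eqref{proj}, its variance is at most
\[
C(t/n+2^{ld}/n^2)\le C(t\rho_n^2+\rho_n^4).
\]
Chebyshev's inequality gives $|T-t|\le t/2+C_\alpha\rho_n^2$ with probability at least $1-\alpha$. Since $\|r_{\tilde\theta}-P_lr_{\tilde\theta}\|_\infty\le C\rho_n$, on this event we have $\int_Ur_{\tilde\theta}^2\le2T+C'\rho_n^2$, with $C'$ uniform over $\mathcal{C}$.

If $|U|<p$, report $\Theta$. Otherwise report
\[
\{\theta\in\Theta:\ \eta t_\eta^2\|\theta-\tilde\theta\|^2\le2T+C'\rho_n^2\}.
\]
In the second case $|U\cap S_0|\ge\beta+2\eta$, so \eqref{coercive} gives $\eta t_\eta^2\|\theta_0-\tilde\theta\|^2\le\int_Ur_{\tilde\theta}^2$. The set is therefore honest.

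Under the conditions of Theorem \ref{th_bvm}, $\tilde S\subset S_0$ with probability tending to one, and $|\tilde S|\to|S_0|>p$ in probability. Also $|\tilde S\setminus U|\le CL2^{-l}\to0$. Thus the second case occurs with probability tending to one, and $t\le C\|\tilde\theta-\theta_0\|^2=O_p(1/n)$. It follows that $T=O_p(\rho_n^2)$, which proves (ii).

(iii) By compactness of $\mathcal{G}$, there is $l\ge l_0$ such that every $g\in\mathcal{G}$ oscillates by at most $t_\eta/2$ on each dyadic cube $Q$ of side $2^{-l}$. Let $Y_Q=n^{-1}\sum_{x_i\in Q}y_i$. Say that $Q$ \emph{accepts} $\theta$ if
\[
\Big|Y_Q-\int_Qf_\theta\Big|\le\frac B{\sqrt{\alpha n}} .
\]
Report all $\theta$ whose accepting cubes have total volume at least $p$.

We have $EY_Q=\int_Q\zeta$ and $\sum_Q\operatorname{Var}Y_Q\le B^2/n$. So with probability at least $1-\alpha$, every cube contained in $S_0$ accepts $\theta_0$. This proves honesty.

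Let $\theta\ne\theta'$ be two reported points, with secant $g$. The cubes that accept both have total volume at least $\beta+2\eta$. By Lemma \ref{le_overlap}, one of them contains a point where $|g|>t_\eta$, and on that cube $|\int_Qg|\ge t_\eta2^{-ld}/2$. Hence $\|\theta-\theta'\|\le4B2^{ld}/(t_\eta\sqrt{\alpha n})$, which completes the proof.

\end{document}
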